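\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conjecture}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Firey's problem in wedges and corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study convex hypersurfaces that move by a power $\alpha>\frac1{n+2}$ of their Gauss curvature inside a polyhedral cone with non-obtuse dihedral angles, and meet its walls at prescribed non-obtuse angles. We construct weak solutions and show that each of them shrinks to a point in finite time. If the contact is orthogonal, the rescaled solution converges to a spherical sector. This solves Firey's problem in such cones, and for wedges the bound on the dihedral angle is sharp. If the cone has a vertex, the rescaled solution converges to a unique soliton for all admissible contact angles.
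\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Firey \cite{Firey} modelled the wearing of a convex stone by the case $\alpha=1$ of the flow
\begin{equation}\label{flow}
\partial_tX=-K^\alpha\nu ,
\end{equation}
where $K$ is the Gauss curvature and $\nu$ the outer unit normal of a convex hypersurface in $\R^{n+1}$. He conjectured that the stone becomes round as it disappears. Contraction to a point was proved by Tso \cite{Tso} and Chow \cite{Chow}, and the conjecture for surfaces by Andrews \cite{And99}. In higher dimensions the solution has two halves. Guan--Ni \cite{GN} and Andrews--Guan--Ni \cite{AGN} used an entropy to obtain convergence to a soliton for $\alpha>\frac1{n+2}$. Brendle--Choi--Daskalopoulos \cite{BCD} showed that the solitons are spheres; see \cite{Sar22,IM} for other proofs. For $\alpha=\frac1{n+2}$ the limits are ellipsoids \cite{And96}.

For hypersurfaces with boundary, the known results concern a smooth support. Mei--Wang--Weng \cite{MWW} introduced a capillary version of Firey's flow in a half-space and proved convergence to a soliton. Luo--Wei--Zhou \cite{LWZ} proved that free boundary solutions of \eqref{flow} in a ball become hemispherical when $\alpha>\frac1{n+2}$. They identify the limit by reflecting it in the wall and applying \cite{BCD}.

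In this paper the support has edges and corners, a classical setting in capillarity \cite{CF}. Reflection then reduces the problem to the closed case only if the contact is orthogonal and every dihedral angle is $\pi$ divided by an integer. We know of no earlier result on the limit shape under \eqref{flow} in any other corner.

Let $n\ge2$, let $N_1,\dots,N_m\in\R^{n+1}$ be linearly independent unit vectors, and put
\[
C=\{x:\<x,N_i\>\ge0\ \text{for all }i\},\qquad E=\{x:\<x,N_i\>=0\ \text{for all }i\}.
\]
We call $E$ the \emph{edge} of $C$. For $m=2$ the cone is a wedge, and for $m=n+1$ it is a corner with vertex $E=\{0\}$. We consider convex hypersurfaces that cut off a neighbourhood of part of $E$ and meet the $i$-th wall at the angle $\theta_i$, that is, $\<\nu,N_i\>=\cos\theta_i$. We describe them by their Gauss image
\[
\Omega=\{u\in\Sn:\<u,N_i\>\ge\cos\theta_i\ \text{for all }i\}.
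\]
Our standing assumptions are
\begin{equation}\label{assume}
\<N_i,N_j\>\le0\quad(i\ne j),\qquad 0<\theta_i\le\frac\pi2,\qquad \Int\Omega\neq\emptyset .
\end{equation}
The first one says that no dihedral angle is obtuse. In terms of the support function $h$, the flow reads
\begin{equation}\label{scalar}
\begin{cases}
\partial_th=-\det(\nabla^2h+hI)^{-\alpha}&\text{in }\Omega,\\
\nabla_{\mu_i}h=\cot\theta_i\,h&\text{on the $i$-th face of }\Omega,
\end{cases}
\end{equation}
where $\mu_i$ is the outer conormal. Since $\Omega$ has corners, we work with the enclosed convex bodies, which we call \emph{drops} (Definition \ref{def-drop}), and with weak solutions (Definition \ref{def-weak}). These include all classical solutions that exist until the volume vanishes.

We write $|\cdot|$ for volume, $\B$ for the closed unit ball, $\sigma$ for the spherical measure, and $\omega=\sigma(\Omega)$. A \emph{soliton} is a drop that satisfies $K^\alpha=c\<X,\nu\>$ in the sense of Aleksandrov (Definition \ref{def-soliton}).

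\begin{thm}\label{main}
Assume \eqref{assume} and let $\alpha>\frac1{n+2}$. Every drop is the initial value of a weak solution of \eqref{scalar}. Every weak solution $(D_t)$ shrinks to a point $z_*\in E$ at a finite time $T$. As $t\to T$, the rescaled drops
\begin{equation}\label{rescaled}
\widetilde D_t=\Big(\frac{\omega}{(n+1)|D_t|}\Big)^{\frac1{n+1}}(D_t-z_*)
\end{equation}
behave as follows in the Hausdorff metric.
\begin{enumerate}
\item If all $\theta_i=\frac\pi2$, they converge to the spherical sector $\B\cap C$.
\item If $E=\{0\}$, they converge to a soliton that does not depend on $D_0$.
\item In general, they converge to a soliton along a subsequence of any sequence $t_j\to T$.
\end{enumerate}
\end{thm}

No symmetry, smoothness or pinching of $D_0$ is assumed. Part (1) fails in every obtuse wedge for $\alpha$ near $\frac1{n+2}$, and for every $\alpha$ in a sufficiently wide wedge; see Proposition \ref{obtuse}. We do not prove smooth convergence. When $E\ne\{0\}$ and some $\theta_i<\frac\pi2$, we obtain only (3).

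Parts (1) and (2) follow from (3) and the following classification.

\begin{thm}\label{classification}
Assume \eqref{assume} and let $\alpha>\frac1{n+2}$.
\begin{enumerate}
\item If all $\theta_i=\frac\pi2$, every soliton is a dilate of $\B\cap C$.
\item If $E=\{0\}$, any two solitons are dilates of each other.
\end{enumerate}
\end{thm}

We now describe the proof. The convergence argument uses the entropy of \cite{GN,AGN}. As in \cite{MWW}, its base point is confined to the support, which for us means the edge. We use no curvature estimates. Instead, weak solutions are defined by two inequalities that survive approximation and still give the entropy dissipation. A related weak convergence argument for closed anisotropic flows is due to B\"or\"oczky--Guan \cite{BG}.

The main point is to replace reflection. In the coordinates $x_i=\<x,N_i\>$, the Euclidean scalar product has nonnegative coefficients. By H\"older's inequality, coordinatewise geometric means are therefore compatible both with polarity and with Euclidean balls. This gives a sharp Blaschke--Santal\'o inequality in $C$. It also gives deformations that control the volume of a drop and a weighted volume of its polar at the same time. If $E=\{0\}$, they show that every soliton minimizes the entropy. If $E\neq\{0\}$ and the contact is orthogonal, we apply them in each section perpendicular to $E$. They show that a soliton is a sector of a body of revolution, to which \cite{BCD} applies.

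Geometric means are a standard tool for unconditional bodies \cite{FM,Sar15}, and were used for the capillary Blaschke--Santal\'o inequality in \cite{CHI}. For $\alpha\ge1$, Theorem \ref{classification}(2) reduces by a linear map to Saroglou's unconditional logarithmic Brunn--Minkowski inequality \cite{Sar15}. The idea of classifying solitons by differentiating along a symmetrization is also due to Saroglou \cite{Sar22}, who used Steiner symmetrization.

\medskip
\noindent\emph{Organization of the paper.} Section \ref{sec2} introduces drops and proves the Blaschke--Santal\'o inequality. Section \ref{sec3} constructs weak solutions. Section \ref{sec4} treats the entropy and the convergence to solitons. Section \ref{sec5} proves Theorem \ref{classification}. Section \ref{sec6} discusses obtuse wedges and the remaining case.

\section{Preliminaries on convex drops in a corner}\label{sec2}

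We first collect elementary properties of drops and then estimate their volume product. We refer to \cite{Sch} for convex geometry. The support function of a convex body $A$ is $h_A$, and its surface area measure is $S_A$. Recall that $S_A$ depends weakly continuously on $A$, and that its restriction to an open set is determined by the values of $h_A$ there. Throughout,
\[
p=1-\frac1\alpha\in(-n-1,1).
\]

\subsection{Drops}
Let $v_1,\dots,v_m$ be the basis of $E^\perp$ dual to $N_1,\dots,N_m$, and put $C_0=C\cap E^\perp$. Every point can be written as $x=x_E+\sum x_iv_i$ with $x_E\in E$ and $x_i=\<x,N_i\>$. The matrix $(\<N_i,N_j\>)$ is positive definite with nonpositive off-diagonal entries, so its inverse has nonnegative entries. That is,
\begin{equation}\label{acute}
\<v_i,v_j\>\ge0,\qquad\text{and hence}\qquad\<v_i,y\>\ge0\quad\text{for all }y\in C.
\end{equation}
The cone $\Gamma=\{y:y_i\ge|y|\cos\theta_i\text{ for all }i\}$ over $\Omega$ is convex and lies in $C$. In particular $\sigma(\partial\Omega)=0$. Both $C$ and $\Omega$ are invariant under the orthogonal group of $E$.

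\begin{defn}[Drop]\label{def-drop}
A drop is a compact convex set $D$ with nonempty interior such that
\[
D=\{x\in C:\<x,u\>\le h_D(u)\ \text{for all }u\in\Omega\}.
\]
\end{defn}

We put $D_E=D\cap E$ and write $\Int D_E$ for its interior relative to $E$. For $z\in E$ we write $h_z(u)=h_D(u)-\<z,u\>$.

\begin{prop}\label{basic}
Let $D$ be a drop.
\begin{enumerate}
\item $D_E$ is the orthogonal projection of $D$ to $E$.
\item If $z\in\Int D_E$, then $h_z>0$ on $\Omega$.
\item If $z\in D_E$, the measure $h_z\,dS_D$ is concentrated on $\Omega$ and has mass $(n+1)|D|$.
\end{enumerate}
Moreover, a Hausdorff limit of drops that has nonempty interior is a drop.
\end{prop}

\begin{proof}
By \eqref{acute}, $\<x_E,u\>\le\<x,u\>$ for $x\in C$ and $u\in\Omega$. This gives (1). If $z\in\Int D_E$, then $z=x_E$ for some $x\in\Int D$, so $h_z(u)>\<x-z,u\>\ge0$. This is (2). The measure $S_D$ is concentrated on $\Omega\cup\{-N_1,\dots,-N_m\}$ by \cite[Lemma 7.5.1]{Sch}, and $h_z(-N_i)=0$. This gives (3).

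Finally, let drops $D_j$ converge to a convex body $D$. An interior point $x$ of the set $\{x\in C:\<x,u\>\le h_D(u)\text{ on }\Omega\}$ satisfies these inequalities with a uniform margin. Thus $x\in D_j$ for large $j$, and $x\in D$.
\end{proof}

\begin{defn}[Soliton]\label{def-soliton}
A soliton is a drop $D$ with $0\in\Int D_E$ such that, for some $\lambda>0$,
\begin{equation}\label{soliton}
dS_D=\lambda h_D^{p-1}\,d\sigma\quad\text{as measures on }\Omega .
\end{equation}
\end{defn}

\subsection{A Blaschke--Santal\'o inequality in a corner}
For $x,x'\in C_0$ and $0<s<1$, let $x^{1-s}x'^s\in C_0$ be the point with coordinates $x_i^{1-s}x_i'^s$. We use the same notation for sets. By \eqref{acute} and H\"older's inequality,
\begin{equation}\label{holder}
\<x^{1-s}x'^s,\,y^{1-s}y'^s\>\le\<x,y\>^{1-s}\<x',y'\>^s ,\qquad |y^{1-s}y'^s|\le|y|^{1-s}|y'|^s .
\end{equation}

We need the Pr\'ekopa--Leindler inequality in the variables $\log x_i$; see \cite[Section 2]{FM}. If measurable functions $F_0,F_1,F\ge0$ on $C_0$ satisfy $F(x^{1-s}x'^s)\ge F_0(x)^{1-s}F_1(x')^s$, then
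\begin{equation}\label{PL}
\int F\ge\Big(\int F_0\Big)^{1-s}\Big(\int F_1\Big)^s .
\end{equation}
If equality holds with finite positive integrals, then $F_1(\Lambda x)=cF_0(x)$ almost everywhere, where $c>0$ and $\Lambda$ is diagonal in the basis $(v_i)$ with positive entries \cite{Dub}. Inequality \eqref{PL} also holds on $C=E\times C_0$, with the arithmetic mean in the first factor.

Let $A\subset C$ be a convex body. For $z$ in its projection to $E$, put $A(z)=\{x\in C_0:z+x\in A\}$. Define $r_A(z)$ by $|A(z)|=r_A(z)^m|\B\cap C_0|$, where the volumes are $m$-dimensional. By the Brunn--Minkowski inequality $r_A$ is concave, so
\[
\widehat A=\{z+x:x\in E^\perp,\ |x|\le r_A(z)\},\qquad A^\sharp=\widehat A\cap C
\]
are convex bodies. We have $|A|=|A^\sharp|=\kappa|\widehat A|$, where $\kappa=|\B\cap C|/|\B|$.

\begin{prop}\label{symmetral}
Let $A,L\subset C$ be convex bodies. If $\<x,y\>\le1$ on $A\times L$, then the same holds on $\widehat A\times\widehat L$.
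\end{prop}

\begin{proof}
Let $x\in A(z)$ and $y\in L(w)$. By \eqref{holder},
\[
|x^{1/2}y^{1/2}|^2=\<x^{1/2}y^{1/2},y^{1/2}x^{1/2}\>\le\<x,y\>\le1-\<z,w\> .
\]
Thus $A(z)^{1/2}L(w)^{1/2}\subset\sqrt{1-\<z,w\>}\,(\B\cap C_0)$. Now \eqref{PL} gives $r_A(z)r_L(w)\le1-\<z,w\>$, which is the assertion.
\end{proof}

\begin{prop}\label{santalo}
For every drop $D$ there is a point $z\in\Int D_E$ such that
\begin{equation}\label{BS}
|D|\cdot\frac1{n+1}\int_\Omega h_z^{-n-1}\,d\sigma\le|\B\cap C|^2
\end{equation}
and $-(D_E-z)\subset(n+1)(D_E-z)$.
\end{prop}

\begin{proof}
Let $z$ be the Santal\'o point of $\widehat D$. By symmetry, $z\in E\cap\Int\widehat D=\Int D_E$. The second factor in \eqref{BS} is the volume of $L=\{y\in\Gamma:h_z(y)\le1\}$. Proposition \ref{symmetral} gives $\widehat L\subset(\widehat D-z)^\circ$. Hence $|D||L|\le\kappa^2|\B|^2$ by the classical Blaschke--Santal\'o inequality.

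The body $P=(\widehat D-z)^\circ$ has its centroid at the origin, so $-P\subset(n+1)P$. Taking polars and intersecting with $E$ gives the last assertion.
\end{proof}

If all $\theta_i=\frac\pi2$, then $\B\cap C$ gives equality in \eqref{BS}. If moreover $E=\{0\}$, drops are $C$-anti-blocking bodies in the sense of \cite[Section 7]{ASS}, where the question of bounding the volume product is raised.

\section{The Gauss curvature flow in a corner}\label{sec3}

In this section we prove the first assertion of Theorem \ref{main}. The condition on the dihedral angles is not used here.

\begin{thm}\label{existence}
Let $\alpha>0$. Every drop is the initial value of a weak solution, and every weak solution has a finite lifetime.
\end{thm}

\subsection{Weak solutions}
Let $(D_t)$ be a family of convex bodies that is nonincreasing under inclusion. We write $h(\cdot,t)$ for its support function, and $f(\cdot,t)$ for the density of the absolutely continuous part of $S_{D_t}$. Since $h$ is monotone in $t$, the speed $v=-\partial_th\ge0$ exists almost everywhere. For smooth strictly convex hypersurfaces, $f=1/K$.

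\begin{defn}[Weak solution]\label{def-weak}
A weak solution of \eqref{scalar} is a nonincreasing family of drops $(D_t)_{0\le t<T}$ with $|D_t|\to0$ as $t\to T$, such that for all $0\le t_1<t_2<T$,
\begin{align}
h(u,t_1)-h(u,t_2)&\ge\int_{t_1}^{t_2}f(u,t)^{-\alpha}\,dt\quad\text{for almost every }u\in\Omega,\label{W1}\\
|D_{t_1}|-|D_{t_2}|&\le\int_{t_1}^{t_2}\!\!\int_\Omega f^{1-\alpha}\,d\sigma\,dt.\label{W2}
\end{align}
\end{defn}

A classical solution satisfies both conditions with equality. As with De Giorgi's formulation of gradient flows, the inequalities imply the equation. This is a consequence of the next proposition.

\begin{prop}\label{volume}
Every nonincreasing family of convex bodies satisfies
\[
|D_{t_1}|-|D_{t_2}|\ge\int_{t_1}^{t_2}\!\!\int_\Omega vf\,d\sigma\,dt .
\]
\end{prop}

\begin{proof}
For $t<t'$, Minkowski's first inequality gives
\begin{align*}
\int_\Omega\big(h(\cdot,t)-h(\cdot,t')\big)f(\cdot,t)\,d\sigma
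&\le\int_{\Sn}\big(h(\cdot,t)-h(\cdot,t')\big)\,dS_{D_t}\\
&\le(n+1)|D_t|^{\frac n{n+1}}\big(|D_t|^{\frac1{n+1}}-|D_{t'}|^{\frac1{n+1}}\big).
\end{align*}
Divide by $t'-t$ and let $t'\downarrow t$. By Fatou's lemma, $\int_\Omega vf\,d\sigma\le-\frac d{dt}|D_t|$ for almost every $t$. The assertion follows because $|D_t|$ is monotone.
\end{proof}

Condition \eqref{W1} gives $v\ge f^{-\alpha}$, and in particular $f>0$, almost everywhere. Comparing \eqref{W2} with Proposition \ref{volume}, we see that every weak solution satisfies
\begin{equation}\label{equation}
v=f^{-\alpha}\ \text{ a.e.\ in }\Omega\times(0,T),\qquad
|D_{t_1}|-|D_{t_2}|=\int_{t_1}^{t_2}\!\!\int_\Omega f^{1-\alpha}\,d\sigma\,dt .
\end{equation}

\begin{rem}
For Firey's exponent $\alpha=1$ we have $|D_t|=|D_0|-\omega t$, and the weak solution is unique. Indeed, let $(D_t)$ and $(D'_t)$ start from the same drop. The support function of $\conv(D_t\cup D_t')$ is $\max(h,h')$. Time derivatives and Aleksandrov Hessians of two functions agree almost everywhere on the set where the functions agree. Hence $vf=1$ almost everywhere for the convex hull as well. By Proposition \ref{volume} its volume is at most $|D_0|-\omega t$, so $D_t=D_t'$. We neither prove nor use uniqueness for other $\alpha$.
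\end{rem}

\subsection{Proof of Theorem \ref{existence}}
We use a standard semicontinuity property; see \cite[Theorem 2.34]{AFP}. Suppose that nonnegative measures $g_j\,dx$ of bounded mass on a domain of finite measure converge weakly to a measure with absolutely continuous part $g\,dx$. Then, for continuous $\eta\ge0$ and $0\le a<1$,
\begin{equation}\label{lsc}
\int\eta g^{-\alpha}\le\liminf\int\eta g_j^{-\alpha},\qquad \int g^a\ge\limsup\int g_j^a .
\end{equation}

\begin{proof}
By Jensen's inequality, $\int_\Omega f^{-\alpha}d\sigma\ge\omega^{1+\alpha}S_{D_0}(\Sn)^{-\alpha}$. Integrating \eqref{W1} over $\Omega$ therefore bounds the lifetime. We construct a solution in three steps.

\smallskip
\emph{Step 1: Approximation.} Choose smooth uniformly convex bodies $D^j_0\to D_0$. Choose smooth functions $0<\psi_j\le1$ on $\Sn$ that equal $1$ on $\Omega$ and tend to $0$ pointwise outside $\Omega$. By Andrews \cite{And00}, the anisotropic flow
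\[
\partial_th_j=-\psi_jf_j^{-\alpha},\qquad f_j=\det(\nabla^2h_j+h_jI),
\]
of closed hypersurfaces has a smooth solution $D^j_t$ that shrinks to a point at a finite time $T_j$. We keep this point fixed for $t\ge T_j$. The argument above bounds $T_j$ uniformly. It follows that
\[
\int_0^{T_j}\!\!\int_{\Sn}\big(f_j+\psi_jf_j^{-\alpha}\big)\,d\sigma\,dt\le c_0
\]
with $c_0$ independent of $j$.

For each $\varepsilon>0$ there is $c_\varepsilon$ such that $x^{1-\alpha}\le c_\varepsilon+\varepsilon(x+x^{-\alpha})$ for all $x>0$. Thus, for Borel sets $U\subset\Sn$ and $t_1<t_2\le T_j$,
\begin{equation}\label{UI}
\int_{t_1}^{t_2}\!\!\int_U\psi_jf_j^{1-\alpha}\,d\sigma\,dt\le c_\varepsilon(t_2-t_1)\int_U\psi_j\,d\sigma+c_0\varepsilon .
\end{equation}
For $U=\Sn$ the left side is $|D^j_{t_1}|-|D^j_{t_2}|$, so the volumes are equicontinuous.

The functions $h_j$ are monotone in $t$ and uniformly Lipschitz in $u$. By Helly's theorem, a subsequence satisfies $D_t^j\to D_t$ for every $t\ge0$. The function $|D_t|$ is continuous and has a first zero $T>0$. For $t_1<t_2<T$, inequality \eqref{UI} with $U=\Sn\setminus\Omega$ gives
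\begin{equation}\label{vol-limit}
|D_{t_1}|-|D_{t_2}|=\lim_{j\to\infty}\int_{t_1}^{t_2}\!\!\int_\Omega f_j^{1-\alpha}\,d\sigma\,dt .
\end{equation}

\emph{Step 2: The two inequalities.} For every $t<T$ we have $f_j\,d\sigma\to S_{D_t}$ weakly. Testing the equation for $h_j$ with a continuous $\eta\ge0$ on $\Omega$, we obtain \eqref{W1} from \eqref{lsc} and Fatou's lemma. If $\alpha\le1$, the inner integrals in \eqref{vol-limit} are uniformly bounded, and \eqref{W2} follows in the same way.

If $\alpha>1$, put $v_j=f_j^{-\alpha}$. On $\Int\Omega\times(t_1,t_2)$, the measures $v_j\,d\sigma\,dt$ converge to the distributional derivative $-\partial_th$, whose absolutely continuous part has density $v$. We use \eqref{vol-limit} and \eqref{lsc}, then $v\ge f^{-\alpha}$, and then Proposition \ref{volume}:
\[
|D_{t_1}|-|D_{t_2}|\le\int_{t_1}^{t_2}\!\!\int_\Omega v^{1-\frac1\alpha}\le\int_{t_1}^{t_2}\!\!\int_\Omega vf\le|D_{t_1}|-|D_{t_2}| .
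\]
Hence $v=f^{-\alpha}$ almost everywhere, and \eqref{W2} holds.

\smallskip
\emph{Step 3: The bodies $D_t$ are drops.} Let $D_t'=\{x\in C:\<x,u\>\le h(u,t)\text{ on }\Omega\}$. This is a nonincreasing family with $D'_0=D_0$ and $D_t'\supset D_t$. Its support function equals $h$ on $\Omega$, so it has the same $v$ and $f$ almost everywhere there. By Proposition \ref{volume}, \eqref{W1} and \eqref{W2},
\[
|D_t'|\le|D_0|-\int_0^t\!\!\int_\Omega f^{1-\alpha}\le|D_t| .
\]
Therefore $D_t'=D_t$.
\end{proof}

\section{The normalized flow}\label{sec4}

The aim of this section is the following part of Theorem \ref{main}.

\begin{thm}\label{subconvergence}
Assume \eqref{assume} and let $\alpha>\frac1{n+2}$. Every weak solution shrinks to a point $z_*\in E$. Every sequence $t_j\to T$ has a subsequence along which the drops \eqref{rescaled} converge to a soliton.
\end{thm}

\subsection{The entropy and its properties}
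Let $\varphi(x)=x^p/p$ if $p\ne0$, and $\varphi(x)=\log x$ if $p=0$. This function is increasing and strictly concave. For $g\ge0$ on $\Omega$, let $M_q(g)=(\frac1\omega\int_\Omega g^q\,d\sigma)^{1/q}$, with the geometric mean for $q=0$.

\begin{defn}[Entropy]
For a drop $D$ and $z\in D_E$, let
\[
\E(D,z)=\log M_p(h_z)-\frac1{n+1}\log\frac{(n+1)|D|}\omega,\qquad\E(D)=\sup_{z\in D_E}\E(D,z).
\]
\end{defn}

The entropy $\E(D)$ is invariant under dilations and under translations along $E$. Since $M_p\ge M_{-n-1}$, it is bounded below by \eqref{BS}. If drops $D_j$ converge to a drop $D$ and $z_j\in(D_j)_E$ converge to $z$, then Fatou's lemma gives
\begin{equation}\label{usc}
\limsup\E(D_j,z_j)\le\E(D,z).
\end{equation}

The reflection argument in the next proof is that of Guan--Ni \cite{GN}, in the form used on a wall in \cite{MWW}.

\begin{prop}\label{entropy-point}
The supremum $\E(D)$ is attained at a unique point $z_e(D)$, which lies in $\Int D_E$. Both $\E(D)$ and $z_e(D)$ depend continuously on the drop $D$.
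\end{prop}

\begin{proof}
This is clear if $E=\{0\}$. Otherwise, we have to maximize $\Phi(z)=\int_\Omega\varphi(h_z)\,d\sigma$ on $D_E$. This function is upper semicontinuous, finite on $\Int D_E$, and strictly concave where it is finite. So it has a unique maximum point $z$.

Suppose that $z\notin\Int D_E$. The interior of the tangent cone of $D_E$ at $z$ meets the dual cone, since otherwise a separating vector $a\neq0$ would satisfy $|a|^2\le0$. Hence there is an outer unit normal $e\in E$ of $D_E$ at $z$ such that $z-se\in\Int D_E$ for small $s>0$. By Proposition \ref{basic}(1), $\<x-z,e\>\le0$ on $D$.

Write $u_e=\<u,e\>$ and $\bar u=u-2u_ee$. Then $h_z(\bar u)\ge h_z(u)$ whenever $u_e>0$. Equality cannot hold throughout $\Omega$, because $D-z$ would then be symmetric about $e^\perp$. For small $s>0$,
\[
\frac d{ds}\Phi(z-se)=\int_{\Omega\cap\{u_e>0\}}u_e\big[\varphi'(h_z(u)+su_e)-\varphi'(h_z(\bar u)-su_e)\big]\,d\sigma .
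\]
As $s\downarrow0$, the integrand increases to a nonnegative function that is positive on a set of positive measure. So the derivative is positive for small $s$. This is impossible for a concave function with its maximum at $s=0$.

If $D_j\to D$, then $z_e(D)\in(D_j)_E$ for large $j$ by Proposition \ref{basic}(1). Proposition \ref{basic}(2) gives $\E(D_j,z_e(D))\to\E(D)$. Together with \eqref{usc} and uniqueness, this proves the continuity.
\end{proof}

\begin{prop}\label{diameter}
For every $a\in\R$ there is a constant $c(a)$ such that $\diam D\le c(a)|D|^{\frac1{n+1}}$ for all drops with $\E(D)\le a$.
\end{prop}

\begin{proof}
We may assume that $(n+1)|D|=\omega$ and that the point in Proposition \ref{santalo} is the origin. Let $x\in D$ have maximal norm $R$, and put $x'=x-x_E$. Then $x_E$ and $-x_E/(n+1)$ lie in $D$. By convexity, so does $x'/(n+2)$. Moreover, $\<x',u\>\ge0$ on $\Omega$. Taking $e$ to be the direction of the longer of $x_E$ and $x'$, we obtain
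\[
h_D(u)\ge\frac{R}{2(n+2)}|\<e,u\>|\quad\text{on }\Omega .
\]
Let $q=\min(p,-1)\in(-n-1,0)$. We use this bound where $|\<e,u\>|\ge R^{-1/2}$. On the rest of $\Omega$, whose measure is at most $cR^{-1/2}$, we use H\"older's inequality and \eqref{BS}. This gives
\[
\int_\Omega h_D^q\,d\sigma\le cR^{q/2}+cR^{-\frac12(1+\frac q{n+1})}.
\]
Since $\log M_q(h_D)\le\log M_p(h_D)\le a$, the number $R$ is bounded.
\end{proof}

\subsection{Monotonicity}
For a drop $D$ and $z\in\Int D_E$, consider the probability measures on $\Omega$
\[
d\mu=\frac{h_z\,dS_D}{(n+1)|D|},\qquad d\gamma=\frac{h_z^p\,d\sigma}{\int_\Omega h_z^p\,d\sigma}.
\]
Let $\delta(D,z)\le2$ be the total variation of $\mu-\gamma$. It vanishes exactly when $D-z$ is a soliton. Along a weak solution we use the normalized time $\tau(t)=-\frac1{n+1}\log|D_t|$. It is locally absolutely continuous by \eqref{equation}, and it tends to $\infty$ as $t\to T$.

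\begin{prop}\label{monotone}
Let $(D_t)$ be a weak solution, $t_1<t_2<T$ and $z\in\Int(D_{t_2})_E$. Then
\begin{equation}\label{dissipation}
\E(D_{t_1},z)-\E(D_{t_2},z)\ge c_\alpha\int_{t_1}^{t_2}\delta(D_t,z)^2\,\tau'(t)\,dt ,
\end{equation}
where $c_\alpha>0$ depends only on $\alpha$. In particular, $\E(D_t)$ is nonincreasing.
\end{prop}

\begin{proof}
The function $h_z$ has a positive lower bound on $\Omega\times[t_1,t_2]$. Let $G$ be the density of the absolutely continuous part of $\mu$ with respect to $\gamma$, and let $\lambda=(n+1)|D_t|/\int_\Omega h_z^p\,d\sigma$. Then $f=\lambda Gh_z^{-1/\alpha}$. By \eqref{equation} and Fatou's lemma, for almost every $t$,
\[
-\frac d{dt}\log M_p(h_z)\ge\lambda^{-\alpha}\int G^{-\alpha}\,d\gamma,\qquad
\tau'=\lambda^{-\alpha}\int G^{1-\alpha}\,d\gamma .
\]
Put $Q=\int(G^{-\alpha}-1)(1-G)\,d\gamma$, and note that the integrand is nonnegative. Since $\int G\,d\gamma\le1$, we obtain
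\[
-\frac d{dt}\E(D_t,z)\ge\lambda^{-\alpha}\int(G^{-\alpha}-G^{1-\alpha})\,d\gamma\ge\lambda^{-\alpha}Q .
\]

We have $G^{-\alpha}-1\ge\alpha(1-G)$ and $\delta=2\int(1-G)_+\,d\gamma$. Hence $Q\ge\alpha\delta^2/4$. Moreover, $G^{1-\alpha}\le2^\alpha G$ if $G\ge\frac12$, and $G^{1-\alpha}\le(G^{-\alpha}-1)(1-G)+1$ if $G<\frac12$. Hence $\tau'\le\lambda^{-\alpha}(2^\alpha+1+Q)$, and
\[
-\frac d{dt}\E(D_t,z)\ge\frac{Q}{2^\alpha+1+Q}\,\tau'\ge\frac{\alpha\delta^2}{4(2^\alpha+1+\alpha)}\,\tau' .
\]
The function $\E(D_t,z)$ is the sum of a nonincreasing function and an absolutely continuous one. So we may integrate, which gives \eqref{dissipation}. For the last assertion take $z=z_e(D_{t_2})$.
\end{proof}

\subsection{Proof of Theorem \ref{subconvergence}}
\begin{proof}
The entropy decreases to a finite limit $\E_\infty$. By Proposition \ref{diameter}, $\diam D_t\to0$. The drops are nested and meet $E$, so they shrink to a point $z_*\in E$.

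Let $t_j\to T$, $z_j=z_e(D_{t_j})$ and $r_j=((n+1)|D_{t_j}|/\omega)^{1/(n+1)}$. By Proposition \ref{diameter} and the Blaschke selection theorem, a subsequence of $A_j=(D_{t_j}-z_j)/r_j$ converges to a drop $D$. By Proposition \ref{entropy-point}, $z_e(D)=0\in\Int D_E$ and $\E(D)=\E_\infty$.

We claim that $D$ is a soliton. For large $j$, choose times $t_j''\le t_j'<t_j$ such that
\[
\tau(t_j'')=\tau(t_j)-1,\qquad\tau(t_j')=\tau(t_j)-\varepsilon_j,\qquad
\varepsilon_j=\big(\E(D_{t_j''})-\E_\infty\big)^{1/2}+\frac1j .
\]
Then $\varepsilon_j\to0$ and $\E(D_{t_j'},z_j)-\E(D_{t_j},z_j)\le\varepsilon_j^2$. By \eqref{dissipation}, there are $s_j\in[t'_j,t_j]$ with $\delta(D_{s_j},z_j)\to0$. The drops $(D_{s_j}-z_j)/r_j$ are uniformly bounded, contain $A_j$, and have volume at most $e^{(n+1)\varepsilon_j}|A_j|$. So they also converge to $D$. Since $h_D>0$ on $\Omega$, their measures $\mu$ and $\gamma$ converge weakly to those of $(D,0)$. Thus $\delta(D,0)=0$, as claimed.

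It remains to replace $z_j$ by $z_*$. Fix $t<T$. Since $z_j\to z_*$, inequalities \eqref{usc} and \eqref{dissipation} give
\[
\E(D_t,z_*)\ge\limsup\E(D_t,z_j)\ge\E_\infty .
\]
Let $\zeta$ be a limit point of $(z_*-z_j)/r_j\in(A_j)_E$. By \eqref{usc} again, $\E(D,\zeta)\ge\E_\infty=\E(D)$. Hence $\zeta=z_e(D)=0$, and $\widetilde D_{t_j}\to D$.
\end{proof}

\section{Classification of solitons}\label{sec5}

We now prove Theorem \ref{classification}. Solitons are not known to be smooth up to the walls, so we first give a form of the first variation that needs no regularity.

\subsection{Geometric means of sections}
Let $D$ be a soliton and $h=h_D$. Let $A\subset C$ be a convex body with the same projection to $E$, and with $|A(z)|=|D(z)|$ for all $z\in D_E$. For $0<s<1$ put
\begin{equation}\label{path}
A_s=\conv\bigcup_{z\in D_E}\big(z+D(z)^{1-s}A(z)^s\big),\qquad h_s=h_{A_s}.
\end{equation}
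By \eqref{PL} and Fubini's theorem, $|A_s|\ge|D|$.

\begin{prop}\label{variation}
As $s\downarrow0$, we have $\int_\Omega\big(\varphi(h)-\varphi(h_s)\big)\,d\sigma\le o(s)$.
\end{prop}

\begin{proof}
By \eqref{acute} and the inequality between the geometric and arithmetic means, $h_s\le(1-s)h+sh_A$ on $\Omega$. If $z+x\in\Int D$, then $A(z)$ contains a point $x'$ with positive coordinates, and $x^{1-s}x'^s\to x$. Hence $\liminf h_s\ge h$. The functions $h_s$ are uniformly Lipschitz, so $\eta_s=h_s/h-1$ tends to zero uniformly on $\Omega$. Moreover, $\eta_s\le cs$.

Since $A_s\subset C$, we have $h_s(-N_i)\le0$. Minkowski's first inequality therefore gives
\[
\int_\Omega h_s\,dS_D\ge\int_{\Sn}h_s\,dS_D\ge(n+1)|D|=\int_\Omega h\,dS_D .
\]
By \eqref{soliton}, this means $\int_\Omega\eta_sh^p\,d\sigma\ge0$. Together with $\eta_s\le cs$, it yields $\int_\Omega|\eta_s|h^p\,d\sigma=O(s)$, and then $\int_\Omega\eta_s^2h^p\,d\sigma=o(s)$. Finally, $\varphi(h_s)-\varphi(h)=h^p(\eta_s+O(\eta_s^2))$.
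\end{proof}

\subsection{Proof of Theorem \ref{classification}(1)}
\begin{proof}
Here $\Gamma=C$. Let $D$ be a soliton, $h=h_D$ and $L=\{y\in C:h(y)\le1\}$.

\smallskip
\emph{Step 1: $L=L^\sharp$.} We use \eqref{path} with $A=D^\sharp$. Put
\[
L_s=\{(1-s)w+sw'+y^{1-s}y'^s:\ y\in L(w),\ y'\in L^\sharp(w')\}.
\]
Let $x\in D(z)$ and $x'\in D^\sharp(z)$. By \eqref{holder}, the scalar product of $z+x^{1-s}x'^s$ with a point of $L_s$ is at most
\[
(1-s)\big(\<z,w\>+\<x,y\>\big)+s\big(\<z,w'\>+\<x',y'\>\big).
\]
By Proposition \ref{symmetral}, this is at most $1$. Thus $L_s\subset\{y\in C:h_s(y)\le1\}$.

For $R>0$ let $V(R)=|L\cap R\B|$ and $V^\sharp(R)=|L^\sharp\cap R\B|$. In each section and for every $\rho\ge0$,
\begin{equation}\label{sections}
|L(w)\cap\rho\B|\le\min\big(|L(w)|,|\rho\B\cap C_0|\big)=|L^\sharp(w)\cap\rho\B| .
\end{equation}
Integrating with $\rho=(R^2-|w|^2)^{1/2}$ gives $0<V\le V^\sharp$. By \eqref{holder}, the mean that defines $L_s$ takes two points of $R\B$ to a point of $R\B$. So \eqref{PL} gives
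\[
|L_s\cap R\B|\ge V^{1-s}(V^\sharp)^s\ge V+sV\log(V^\sharp/V).
\]

Put $\beta=n+1+p$. This number is positive precisely because $\alpha>\frac1{n+2}$. Using polar coordinates and $|y|^{-\beta}=\beta\int_{|y|}^\infty R^{-\beta-1}dR$, we obtain
\begin{align*}
\int_\Omega\big(\varphi(h)-\varphi(h_s)\big)\,d\sigma
&=\int_C\big(\mathbf 1_{\{h_s\le1\}}-\mathbf 1_L\big)|y|^{-\beta}\,dy\\
&\ge s\beta\int_0^\infty V\log\frac{V^\sharp}V\,R^{-\beta-1}\,dR .
\end{align*}
Proposition \ref{variation} now forces $V=V^\sharp$ almost everywhere. Hence, for almost every $w$, equality holds in \eqref{sections} for almost every $\rho$, and by continuity for all $\rho$. The choice $\rho=r_L(w)$ shows that $L(w)$ and $L^\sharp(w)$ agree up to a null set. Since $L$ and $L^\sharp$ are convex bodies, they are equal.

\smallskip
\emph{Step 2: Extension to a closed soliton.} The origin is interior to $\widehat L$. The polar body $P=\widehat L^\circ$ is invariant under the orthogonal group of $E^\perp$, and $h_P=h$ on $C$ by Step 1. Therefore $P\cap C\subset D$.

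Conversely, let $x\in D$ and $y\in\widehat L$. Turn the $E^\perp$-component of $y$ into the direction of $x-x_E$, or into any direction in $C_0$ if $x\in E$. This produces a point of $\widehat L\cap C=L$ and does not decrease $\<x,y\>$. Hence $\<x,y\>\le1$. Thus $D=P\cap C$ and $|D|=\kappa|P|$.

The measures $S_P$ and $S_D$ agree on $\Int\Omega$. By invariance and \eqref{soliton}, $dS_P=\lambda h_P^{p-1}d\sigma$ on $\Sn\setminus E$. Consequently
\[
\int_{\Sn\setminus E}h_P\,dS_P=\frac\lambda\kappa\int_\Omega h^p\,d\sigma=\frac{(n+1)|D|}\kappa=\int_{\Sn}h_P\,dS_P .
\]
As $h_P>0$, the measure $S_P$ gives no mass to $\Sn\cap E$. So $dS_P=\lambda h_P^{p-1}d\sigma$ on all of $\Sn$.

\smallskip
\emph{Step 3: Conclusion.} By Caffarelli's regularity theory \cite{Caf1,Caf2}, a convex body whose surface area measure has a positive H\"older continuous density has a support function with H\"older continuous second derivatives. Schauder theory then shows that $\partial P$ is smooth with positive curvature. After a dilation, it satisfies $K^\alpha=\<X,\nu\>$. By \cite{BCD}, a smooth closed strictly convex solution of this equation with $\alpha>\frac1{n+2}$ is a sphere. The equation shows that its centre is the origin. Thus $D$ is a dilate of $\B\cap C$.
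\end{proof}

\subsection{Proof of Theorem \ref{classification}(2)}
\begin{proof}
Now $C=C_0$. Let $D$ be a soliton and $D'$ any drop of the same volume, with support functions $h$ and $h'$. We use \eqref{path} with $A=D'$, and claim that
\begin{equation}\label{convexity}
M_p(h_s)\le M_p(h)^{1-s}M_p(h')^s .
\end{equation}
By \eqref{holder} with $y=y'$, we have $h_s\le h^{1-s}h'^s$ on $\Omega$. For $p\ge0$ the claim follows from H\"older's inequality.

For $p<0$, put $L=\Gamma\cap\{h\le1\}$, $L'=\Gamma\cap\{h'\le1\}$ and $\beta=n+1+p>0$. If $y,y'\in\Gamma$, then
\[
y_i^{1-s}y_i'^s\ge|y|^{1-s}|y'|^s\cos\theta_i\ge|y^{1-s}y'^s|\cos\theta_i .
\]
So $\Gamma$ is closed under geometric means, and \eqref{holder} gives $L^{1-s}L'^s\subset\Gamma\cap\{h_s\le1\}$. By \eqref{holder} again, \eqref{PL} applies to the restrictions of $|y|^{-\beta}$ to $L$, $L'$ and $\Gamma\cap\{h_s\le1\}$. Since $\int_\Omega h^p\,d\sigma=|p|\int_L|y|^{-\beta}dy$, and likewise for $h'$ and $h_s$, this proves \eqref{convexity}.

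Proposition \ref{variation} and \eqref{convexity} imply $M_p(h')\ge M_p(h)$. In other words, every soliton minimizes $\E$ among all drops.

Suppose now that $D'$ is also a soliton. The set $\{x\in C:\<x,u\>\le h_{1/2}(u)\text{ on }\Omega\}$ contains $A_{1/2}$ and lies in a dilate of $D$. It is therefore a drop, with support function $h_{1/2}$ on $\Omega$. Its entropy is at least $\E(D)=\E(D')$. So $|A_{1/2}|=|D|$, and equality holds in \eqref{convexity} for $s=\frac12$. We distinguish three cases.

\smallskip
\emph{Case 1: $p>0$.} Equality in H\"older's inequality shows that $h'$ is a multiple of $h$ on $\Omega$.

\smallskip
\emph{Case 2: $p<0$.} The equality case of \eqref{PL} gives a positive diagonal map $\Lambda$ with $L'=\Lambda L$ and $|\Lambda y|=c|y|$ on $L$. Then $\Lambda/c$ is orthogonal and has positive eigenvalues, so it is the identity. Again $h'$ is a multiple of $h$ on $\Omega$.

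\smallskip
\emph{Case 3: $p=0$.} Since $|A_{1/2}|=|D|$, the equality case of \eqref{PL} gives $D'=\Lambda D$, where $\Lambda$ is positive diagonal and $\det\Lambda=1$. The map $u\mapsto\Lambda^{-\top}u/|\Lambda^{-\top}u|$ pushes $h\,dS_D$ forward to $h'\,dS_{D'}$. By \eqref{soliton}, these measures are the same multiple of $\sigma|_\Omega$. So the Jacobian $|\Lambda^{-\top}u|^{-n-1}$ equals $1$ on $\Omega$, and $\Lambda$ is the identity as before.

\smallskip
Since the volumes agree, $D'=D$ in every case.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
\begin{proof}
Existence, contraction to a point and part (3) are Theorems \ref{existence} and \ref{subconvergence}. In cases (1) and (2), Theorem \ref{classification} leaves only one soliton of volume $\omega/(n+1)$, and in case (1) it is $\B\cap C$. Hence the whole family $\widetilde D_t$ converges to it.
\end{proof}

\section{Perspective}\label{sec6}

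We first show that the bound on the dihedral angle cannot be relaxed for wedges. Let $C$ be a wedge of opening $\phi\in(\frac\pi2,\pi)$, and let $\theta_1=\theta_2=\frac\pi2$. Drops and weak solutions are defined as before, and Theorem \ref{existence} still applies.

\begin{prop}\label{obtuse}
In each of the following cases there is a drop from which no weak solution has the behaviour described in Theorem \ref{main}(1):
\begin{enumerate}
\item $\phi\in(\frac\pi2,\pi)$ is given and $\alpha>\frac1{n+2}$ is close enough to $\frac1{n+2}$;
\item $\alpha>\frac1{n+2}$ is given and $\phi$ is close enough to $\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose that $D_t$ shrinks to $z_*\in E$ and $\widetilde D_t\to\B\cap C$. Then $z_*\in D_t$ and $h_{z_*}>0$ on $\Omega$ for all $t$. The proofs of Proposition \ref{basic}(3) and of \eqref{dissipation} need nothing else. Hence $\E(D_0,z_*)\ge\E(\B\cap C,0)=0$.

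Let $P$ be a convex body with $0\in\Int P$ that is invariant under $x\mapsto x-2x_E$. Take $D_0=\{x\in C:\<x,u\>\le h_P(u)\text{ on }\Omega\}$. This drop contains $P\cap C$, and $h_{D_0}\le h_P$ on $\Omega$. By symmetry and the concavity of $\varphi$, every $z\in D_0\cap E$ satisfies
\begin{equation}\label{test}
\E(D_0,z)\le\log M_p(h_P)-\frac1{n+1}\log\frac{|P\cap C|}{|\B\cap C|}.
\end{equation}
It suffices to make the right side negative.

For (1), let $\Lambda$ be the identity on $E$, with eigenvalues $e^{s}$ and $e^{-s}$, $s>0$, in the two directions of $E^\perp$ at angles $\pm\frac\pi4$ to the bisector of $C_0$. Both $\Lambda C$ and $\Lambda^{-1}C$ are wedges of opening $\phi'$, where $\cot\phi'=\cosh(2s)\cot\phi$. Since $\phi$ is obtuse, $\phi'>\phi$. For $P=\Lambda\B$ we have $|P\cap C|=|P^\circ\cap C|=\frac{\phi'}\phi|\B\cap C|$. As $p\downarrow-n-1$, the right side of \eqref{test} therefore tends to $-\frac2{n+1}\log\frac{\phi'}\phi<0$.

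For (2), let $P=\B+\frac12e$, where $e\in E^\perp$ is a unit vector perpendicular to the bisector. As $\phi\to\pi$, the volume ratio in \eqref{test} tends to $1$. Also $M_p(h_P)$ tends to the $p$-mean of $1+\frac12\<u,e\>$ over a hemisphere that is symmetric about $e^\perp$. This mean is less than $1$ because $p<1$.
\end{proof}

Under \eqref{assume}, the case left open is that of an edge of positive dimension together with an acute contact angle. The argument for Theorem \ref{classification}(1) then has no body of revolution to compare with. The argument for Theorem \ref{classification}(2) does not control translations along the edge. We expect the conclusion to be the same.

\begin{conjecture}
Under \eqref{assume} and for $\alpha>\frac1{n+2}$, any two solitons are dilates of each other.
\end{conjecture}

By Theorem \ref{main}(3), this would give convergence of the rescaled flow in all cases.

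\end{document}
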